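\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Infinitely many Stein fillings from one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that infinitely many contact 3-manifolds have infinitely many Stein fillings each. The fillings are cut out of a ball in $\C^4$ by explicit holomorphic equations, and their boundaries are identified by Gray stability.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a {\em Stein surface}, that is, a smooth complex surface properly embedded in some $\C^N$, and let $S$ be its intersection with a round ball whose boundary is transverse to $V$. The complex tangencies $\xi=TM\cap iTM$ form a contact structure on $M=\partial S$, and $S$ is a {\em Stein filling} of every contact manifold contactomorphic to $(M,\xi)$. Ozbagci and Stipsicz \cite{OS}, and independently Smith \cite{Sm}, found that one contact manifold can have infinitely many Stein fillings. Further examples were obtained from Lefschetz fibrations, with fibers of genus one in \cite{BV2} and of genus zero in \cite{B}. The shortest argument we know is due to Akbulut and Yasui \cite[Section~4]{AY}. They attach a handle to $T^2\times D^2$ along the images of a Legendrian knot under contactomorphisms of $T^3$ supplied by \cite{EP}. Ozbagci \cite{O} recently gave a version for the Klein bottle, with explicit contactomorphisms. These arguments are brief because a deep theorem provides the Stein structures: either Eliashberg's handle attachment theorem \cite{E}, or the theorem that allowable Lefschetz fibrations are Stein \cite{LP,AO}.

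Below we prove the main theorem of \cite{OS}, stated there for $g\geq2$, without either result.

\begin{theorem}\label{main}
For every $g\geq1$ there is a closed, connected contact 3-manifold $(M_g,\xi_g)$ with $H_1(M_g;\Z)\cong\Z^{2g+2}$ which has infinitely many pairwise non-homeomorphic Stein fillings. In particular, $M_g$ and $M_{g'}$ are diffeomorphic only when $g=g'$.
\end{theorem}

Our $M_g$ is the boundary of the product of a one-holed torus and a one-holed surface of genus $g$; it is not the Seifert manifold used in \cite{OS}. The fillings are pieces of the surfaces
\[
y^2=x^{2g+1}+x^2+\e u^n,\qquad n=1,2,\dots,
\]
where $u$ is a nowhere zero holomorphic function on a punctured elliptic curve, so they are Stein by definition. No handles, Legendrian knots, open books or mapping class group relations occur. Apart from basic topology, we use only Legendre's relation, the Picard--Lefschetz formula, and the theorems of Sard, Ehresmann and Gray.

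Several ideas are borrowed. Creating torsion in $H_1$ with powers of a Dehn twist goes back to \cite{OS,Sm}. Fibrations over surfaces of positive genus were used as Stein fillings by Baykur and Van Horn-Morris \cite{BV1}, and the bundles in Lemma~\ref{torsion} fall under the theory of spinal open books \cite{BV1,LVW}, which we do not need. Applying Gray's theorem to intersections with a sphere is standard in singularity theory, see e.g.\ \cite{CT}, and the estimate in Lemma~\ref{contact} is an instance of Thom's $a_f$ condition.

\section{Pullbacks of a Lefschetz fibration}

Homology is taken with integer coefficients. For $X\subset\C^N$ we write $X[r]=\{z\in X:\|z\|\leq r\}$.

The Weierstrass functions $(\wp,\wp')$ of the lattice $\Lambda=\Z+i\Z$ identify the punctured torus $(\C-\Lambda)/\Lambda$ with a smooth affine cubic $C\subset\C^2$. The Weierstrass zeta function is holomorphic on $\C-\Lambda$. By Legendre's relation \cite[Chapter~7]{Ah} and the symmetry $\zeta(is)=-i\zeta(s)$, it satisfies $\zeta(s+1)=\zeta(s)+\pi$ and $\zeta(s+i)=\zeta(s)-\pi i$. Hence
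\[
u=e^{\pi s-\zeta(s)}
\]
is a nowhere zero holomorphic function on $C$, with winding numbers $0$ and $1$ along the two standard generators of $\pi_1(C)$.

Fix $g\geq1$ and put
\[
f(x,y)=y^2-x^2-x^{2g+1},\qquad F_c=f^{-1}(c)\subset\C^2.
\]
The only critical point of $f$ on $F_0$ is the node at the origin. The substitution $y=xw$ shows that the normalization of $F_0$ is $w^2=1+x^{2g-1}$, a connected curve of genus $g-1$ with one end. The ends of $C$ and $F_0$ are punctured disks, with parametrizations of the form $t\mapsto t^{-k}\phi(t)$, where $k>0$ and $\phi$ is holomorphic with $\phi(0)\neq0$. Near $t=0$ the norm of such a map has negative radial derivative. So we can fix $R>0$ such that
\begin{itemize}
\item[$(*)$] for every $r\geq R$, the sphere of radius $r$ in $\C^2$ meets each of $C$ and $F_0$ transversally, in one circle that cuts off a punctured disk.
\end{itemize}
By compactness there is $\delta>0$ such that, for $0<|c|\leq\delta$, the set $F_c[2R]$ contains no critical point of $f$, and $F_c$ is transverse to the spheres of radius $r\in[R,2R]$.

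For these $r$, Ehresmann's theorem makes the surfaces $F_c[r]$ the fibers of a bundle over the punctured disk $0<|c|\leq\delta$. The fiber is $F_0[r]$ with a neighborhood of the node replaced by an annulus. It therefore has genus $g$ and one boundary circle, and the core $\gamma$ of the annulus is non-separating. The Picard--Lefschetz formula \cite[Section~8.2]{GS} says that the monodromy is the Dehn twist $t_\gamma$, which acts on $H_1$ of the fiber by $a\mapsto a\pm(a\cdot\gamma)\gamma$. By transversality, $C[2R]$ and $F_c[2R]$ are obtained from $C[R]$ and $F_c[R]$ by adding collars, with the norm as collar coordinate.

For an integer $n\geq0$ and a complex number $\e\neq0$, define
\[
V_{n,\e}=\{(p,q)\in C\times\C^2: f(q)=\e\,u(p)^n\}\subset\C^4 .
\]
Let $\Sigma\subset\C^4$ be the sphere of radius $2R$ about the origin.

\begin{lemma}\label{torsion}
If $n\geq1$ and $|\e u^n|\leq\delta$ on $C[2R]$, then $H_1(V_{n,\e}[2R])$ contains an element of order $n$.
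\end{lemma}

\begin{proof}
For $r=R,2R$ let $P_r=\{(p,q)\in V_{n,\e}:\|p\|\leq r,\ \|q\|\leq r\}$. This is a surface bundle over $C[r]$, namely the pullback by $\e u^n$ of the bundle above. We have
\[
P_R\subset V_{n,\e}[2R]\subset P_{2R}.
\]
The inclusion $P_R\subset P_{2R}$ is a homotopy equivalence on base and fiber, hence a homotopy equivalence. Thus $H_1(P_R)$ injects into $H_1(V_{n,\e}[2R])$.

The base of $P_R$ is homotopy equivalent to a wedge of two circles, over which the monodromies are the identity and $t_\gamma^n$. By Mayer--Vietoris, $H_1(P_R)$ contains the quotient of $H_1$ of the fiber by the image of $t_\gamma^n-1$. Since $\gamma$ is non-separating, it belongs to a symplectic basis. So this image is generated by $n\gamma$, and $\gamma$ has order exactly $n$ in the quotient.
\end{proof}

\begin{lemma}\label{boundary}
If $0<|\e|\leq\delta$, then $V_{0,\e}\cap\Sigma$ is connected and has first homology $\Z^{2g+2}$.
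\end{lemma}

\begin{proof}
Here $V_{0,\e}=C\times F_\e$. Put $r=\sqrt2R$. On the part of $V_{0,\e}\cap\Sigma$ where $\|p\|\leq r$, the point $q$ lies in the collar of $F_\e[2R]$, at a height determined by $p$. This part is therefore $C[r]\times\partial F_\e[r]$. In the same way, the part where $\|q\|\leq r$ is $\partial C[r]\times F_\e[r]$. The two parts meet in the torus $\partial C[r]\times\partial F_\e[r]$. The circle factor of each part bounds in the other, so Mayer--Vietoris gives $H_1(C[r])\oplus H_1(F_\e[r])\cong\Z^{2g+2}$.
\end{proof}

\section{Contact structures on the boundaries}

Let $\alpha$ be the 1-form $\alpha_z(w)=\operatorname{Im}\langle w,z\rangle$ on $\C^4$. Suppose that $z\in\Sigma$ and that $L\subset\C^4$ is a complex 2-plane not contained in $T_z\Sigma$. Then $L\cap T_z\Sigma$ has real dimension $3$. The kernel of $\alpha_z$ on it is the complex line $L\cap z^\perp$, on which $d\alpha$ is an area form. Hence
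\begin{equation}\label{linear}
\alpha\wedge d\alpha\neq0\quad\text{on } L\cap T_z\Sigma .
\end{equation}
For a smooth function $h\colon C\to\C$, which need not be holomorphic, set
\[
M(h)=\{z=(p,q)\in C\times\C^2: f(q)=h(p),\ \|z\|^2=4R^2\}.
\]
Thus $M(\e u^n)=V_{n,\e}\cap\Sigma$. Call a point of $M(h)$ {\em good} if these three real equations have independent differentials on $C\times\C^2$ at that point, and $\alpha\wedge d\alpha\neq0$ on their common kernel. If every point is good, then $(M(h),\ker\alpha)$ is a closed contact 3-manifold.

We will use Gray's theorem \cite[Theorem~2.2.2]{Ge}: the members of a smooth path of contact structures on a closed manifold are isotopic.

\begin{lemma}\label{contact}
Let $h_t\colon C\to\C$, $t\in[0,1]$, be a smooth family of functions with no zeros on the circle $\partial C[2R]$. Then there is $\e_0>0$ such that, for $0<|\e|<\e_0$ and $t\in[0,1]$, every point of $M(\e h_t)$ is good. The contact manifolds $M(\e h_t)$ in this range are all contactomorphic.
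\end{lemma}

\begin{proof}
If the first assertion fails, there are nonzero $\e_k\to0$, parameters $t_k$, and points $z_k=(p_k,q_k)\in M(\e_kh_{t_k})$ that are not good. Pass to a subsequence with $t_k\to t$ and $z_k\to z=(p,q)\in\Sigma$. Then $f(q)=0$. Put $m_k=\|df_{q_k}\|$. We claim that $m_k>0$ for large $k$ and that
\[
\e_k/m_k\to0 .
\]
If $q\neq0$, this holds because $df_q\neq0$. If $q=0$, then $\|p\|=2R$, so $h_{t_k}(p_k)\to h_t(p)\neq0$. The equation $f(q_k)=\e_kh_{t_k}(p_k)$ then gives $q_k\neq0$ for large $k$, and $|\e_k|=O(\|q_k\|^2)$. Since $f$ begins with $y^2-x^2$, we also have $m_k\geq\|q_k\|$ for large $k$, and the claim follows.

Along a further subsequence, $m_k^{-1}df_{q_k}$ converges to a nonzero complex linear form $\ell$ on $\C^2$. By the claim, the differentials $m_k^{-1}d(f-\e_kh_{t_k})$ at $z_k$ also converge to $\ell$, now viewed as a form on $T_pC\oplus\C^2$. Its kernel is the complex 2-plane
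\[
L=T_pC\oplus\ker\ell ,
\]
and $\ker\ell=T_qF_0$ if $q\neq0$. At least one of $\|p\|$ and $\|q\|$ exceeds $R$, so by $(*)$ the corresponding summand of $L$ is not tangent to $\Sigma$. Hence $\operatorname{Re}\ell$, $\operatorname{Im}\ell$ and the differential of $\|z\|^2$ are independent, and by \eqref{linear} the form $\alpha\wedge d\alpha$ is nonzero on their common kernel. Both conditions are open, so $z_k$ is good for large $k$. This is a contradiction.

By Ehresmann's theorem, the manifolds $M(\e h_t)$ now form a smooth bundle over the connected set of parameters $(\e,t)$. Trivialize it along a path between two given parameters and apply Gray's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{contact} with $h_t\equiv1$, the contact manifold $M(\e)=V_{0,\e}\cap\Sigma$ is the same for all small $\e\neq0$. Call it $(M_g,\xi_g)$. By Lemma~\ref{boundary} it is connected and $H_1(M_g)\cong\Z^{2g+2}$.

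Fix $n\geq1$. The circle $\partial C[2R]$ bounds in $C$, so $u$ has winding number zero along it. Hence there is a smooth function $v\colon C\to\C$ with $u=e^v$ on this circle. The family
\[
h_t=e^{tnv}+t(u^n-e^{nv})
\]
joins $h_0=1$ to $h_1=u^n$, and on the circle it equals $e^{tnv}\neq0$. By Lemma~\ref{contact}, for all small $\e\neq0$ the set $M(\e u^n)$ consists of good points and is contactomorphic to $(M_g,\xi_g)$.

By Sard's theorem we can choose such an $\e$ which is a regular value of the holomorphic function $fu^{-n}$ on $C\times\C^2$ and is small enough for Lemma~\ref{torsion}. The level set $V_{n,\e}$ is then a smooth complex surface, closed in $\C^4$ and transverse to $\Sigma$. On $V_{n,\e}\cap\Sigma=M(\e u^n)$ the complex tangencies are $\ker\alpha$. So $S_n=V_{n,\e}[2R]$ is a Stein filling of $(M_g,\xi_g)$.

Since $S_n$ is compact, the torsion subgroup of $H_1(S_n)$ is finite, and by Lemma~\ref{torsion} its order is at least $n$. These orders are unbounded, so infinitely many of the $S_n$ are pairwise non-homeomorphic.
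\end{proof}

\begin{remark}
The definition of a filling in \cite{OS} asks for a ball with generic center. Moving the center of our ball slightly preserves transversality, so by the theorems of Ehresmann and Gray it changes neither $S_n$ nor its contact boundary.
\end{remark}

\begin{remark}
The construction rests on one contrast. The boundary sees the homotopy class of $u^n\colon C\to\C^*$ only along $\partial C[2R]$, where it is trivial. The filling sees this class on all of $C$, where it records $n$.
\end{remark}

\end{document}
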